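\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}

\title{Fixed simplices in products and a conjecture of Corominas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simplicial complex has the fixed simplex property if each of its simplicial self-maps sends some simplex onto itself. We prove that this property is preserved by products of finite complexes. In particular, the strong product of two finite graphs with the fixed clique property has the fixed clique property. The corresponding statement for polyhedra is known to be false, and the one for finite posets is a theorem of Roddy. Our tool is a criterion for a single self-map of a product to have a fixed point, which we obtain by combining homotopy classes of order-preserving maps with the Lefschetz theorem. The criterion also proves a conjecture of Corominas from 1990: every finite connected minimal automorphic poset is projective.
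\end{abstract}

\maketitle

\section{Introduction}

This paper is about the \emph{product problem} of fixed point theory: if all self-maps of $X$ and all self-maps of $Y$ have fixed points, is the same true for $X\times Y$? The answer depends on the kind of maps considered. Kuratowski~\cite{Kur30} asked the question for continuous maps of Peano continua, and the answer is negative even for compact polyhedra~\cite{Lop67}. For order-preserving maps of finite posets, the answer is positive by a theorem of Roddy~\cite{Rod94}.

Simplicial maps lie between these two settings. A simplicial complex $K$ has the \emph{fixed simplex property} if, for every simplicial map $f\colon K\to K$, there is a simplex $\sigma$ with $f(\sigma)=\sigma$. For clique complexes this is the \emph{fixed clique property} of graphs, where maps are allowed to contract edges. To the best of our knowledge, the product problem has remained open for both properties. It is not a special case of Roddy's theorem, because the face poset of a complex has many order-preserving self-maps that do not come from simplicial maps.

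Before Roddy's work, Corominas~\cite{Cor90} proposed an algebraic approach to the product problem. A finite poset is \emph{minimal automorphic} if it has an automorphism without fixed points and none of its proper retracts has one. Such posets are the minimal obstructions to the fixed point property. A poset $P$ is \emph{projective} if every order-preserving map $p\colon P^n\to P$ satisfying $p(x,\dots,x)=x$ is a projection.

\begin{conjecture}[Corominas~\cite{Cor90}]\label{conj:cor}
Every finite connected minimal automorphic poset is projective.
\end{conjecture}

The only disconnected minimal automorphic poset is the two-element antichain, which is not projective. The conjecture implies the product theorem for finite posets. That theorem was proved by other means, and as far as we know the conjecture has been confirmed only for particular families.

\subsection*{Related work}

Accounts of the fixed point, fixed clique and fixed simplex properties, and of the open problems around them, can be found in~\cite{Sch12,Sch16}. For the topological product problem, see~\cite{Bro82}. Duffus and Sauer~\cite{DS87} approached the product problem for posets through a stronger property, which asks for fixed points that depend monotonically on a parameter. Projective posets are studied in~\cite{Cor90,DNMP94,Lar95,PRS96}, and~\cite{Lar95} treats Conjecture~\ref{conj:cor} in special cases.

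Baclawski and Bj\"orner~\cite{BB79} brought the Lefschetz theorem to posets. It shows that acyclic complexes have the fixed simplex property. The property is not determined by the homotopy type, however: Barmak~\cite{Bar16} showed that every finite connected complex is homotopy equivalent to one that has it. So homology alone cannot solve the product problem.

We use several ideas from earlier work. Homotopy of order-preserving maps, and the rigidity of minimal retracts, go back to Stong~\cite{Sto66}; see~\cite{BM12} for the simplicial counterpart. Iterating one coordinate of a map until it becomes a retraction is a familiar step in work on the product problem, including~\cite{Rod94}. Splitting the action of an operation on a homotopy invariant into the contributions of its variables is a technique of Taylor~\cite{Tay77}, which Larose and Z\'adori~\cite{LZ05} applied to finite posets.

\subsection*{Our contributions}

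We begin with the method and then state its applications.

\subsubsection*{A fixed point criterion}

Write a self-map of $X\times Y$ as $f=(g,h)$, and put $g_y=g(-,y)$. One would like to solve $g(x,y)=x$ for $x$, and substitute the solution into $h(x,y)=y$. The difficulty is that a solution need not come with a monotone, or simplicial, dependence on $y$.

What we can always define is the map $y\mapsto g_y^N(x_0)$, for a fixed $x_0$ and a suitable $N$. Its values are only periodic points of $g_y$. We show that it can nevertheless be used in place of a solution: if $g_y$ and the \emph{reduced map}
\[
  k(y)=h\bigl(g_y^N(x_0),y\bigr)
\]
both have fixed points, then so does $f$ (Theorem~\ref{thm:criterion}). The two given fixed points are used to construct invariant subsets of $X$ and $Y$. On the product of these subsets, a map with the same fixed points as $f$ has Lefschetz number $1$.

\subsubsection*{Applications}

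Our first application solves the product problem for complexes. The product is the categorical one (Definition~\ref{def:product}).

\begin{theorem}\label{thm:product}
If two finite simplicial complexes $K$ and $L$ have the fixed simplex property, then so does $K\times L$.
\end{theorem}

\begin{corollary}\label{cor:graphs}
If two finite graphs have the fixed clique property, then so does their strong product.
\end{corollary}

The same argument gives another proof of Roddy's theorem. Since the criterion concerns one map at a time, it also applies to factors that have fixed-point-free self-maps. This allows us to confirm Conjecture~\ref{conj:cor}, together with its simplicial version.

\begin{theorem}\label{thm:projective}
Every finite connected minimal automorphic poset is projective. Likewise, a finite connected simplicial complex is projective if it does not have the fixed simplex property but all its proper retracts do.
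\end{theorem}

As a consequence, we obtain a product theorem for factors of any cardinality, under a restriction on the map.

\begin{corollary}\label{cor:infinite}
Let $X$ and $Y$ be possibly infinite posets with the fixed point property. Then every order-preserving self-map of $X\times Y$ with finite image has a fixed point. The analogous statement holds for simplicial complexes and fixed simplices.
\end{corollary}

\subsubsection*{The organisation of the paper}

Section~\ref{sec:prelim} fixes notation and states the three topological facts that we use. Section~\ref{sec:criterion} contains the criterion and the proof of Theorem~\ref{thm:product}. Projectivity is treated in Section~\ref{sec:projective}.

\section{Preliminaries}\label{sec:prelim}

Posets and complexes are non-empty, and they are finite except in Corollary~\ref{cor:infinite}. A \emph{map} is order-preserving in the case of posets and simplicial in the case of complexes. We often use that every self-map of a finite set has a positive power $r$ with $r\circ r=r$. We call such an $r$ a \emph{retraction}.

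\subsection{Posets}

Products of posets are ordered coordinatewise, and subsets carry the induced order. A poset is \emph{connected} if its comparability graph is connected.

Maps $P\to Q$ are ordered pointwise. Two maps are \emph{homotopic}, written $u\simeq v$, if they lie in the same connected component of this order. Composition respects homotopy, so the homotopy classes of self-maps of $P$ form a finite monoid. If $g\colon P\times Y\to Q$ is a map and $Y$ is connected, then the maps $g_y=g(-,y)$ are all homotopic.

\begin{lemma}\label{lem:basic}
Let $u,v\colon P\to P$ be maps.
\begin{enumerate}
\item If $u\simeq v$ and $u$ has a fixed point, then $v$ has a fixed point.
\item If $u$ and $v$ are comparable automorphisms, then $u=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it is enough to consider comparable maps, and by duality we may assume $u\le v$. If $u(x)=x$, then $x\le v(x)\le v^2(x)\le\cdots$, and this sequence ends at a fixed point of $v$.

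For (2), suppose $u\le v$ and put $w=u^{-1}v$. Then $\id\le w$, and $w^m=\id$ for some $m\ge1$. Hence $x\le w(x)\le\dots\le w^m(x)=x$ for every $x$.
\end{proof}

\subsection{Cohomology}

We write $H^*(P)$ for the rational cohomology of the order complex of $P$, whose simplices are the non-empty chains. The \emph{Lefschetz number} of $u\colon P\to P$ is
\[
  \Lambda(u)=\sum_i(-1)^i\operatorname{tr}\bigl(u^*\colon H^i(P)\to H^i(P)\bigr).
\]
For the first two facts below, see~\cite{Bjo95,Hat02}. The third is from~\cite{BB79}.

\begin{fact}\label{fact:homotopy}
Homotopic maps induce the same map in cohomology.
\end{fact}

\begin{fact}[K\"unneth]\label{fact:kunneth}
Let $\pi_1,\pi_2$ be the projections of $P\times Q$. Then $\alpha\otimes\beta\mapsto\pi_1^*\alpha\cdot\pi_2^*\beta$ is an isomorphism of graded rings from $H^*(P)\otimes H^*(Q)$ to $H^*(P\times Q)$.
\end{fact}

\begin{fact}[Hopf--Lefschetz]\label{fact:lefschetz}
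If $\Lambda(u)\ne0$, then $u$ has a fixed point.
\end{fact}

We say that a self-map is \emph{eventually null} if some positive power of it is homotopic to a constant map. By Fact~\ref{fact:homotopy}, such a map acts nilpotently on $H^i$ for every $i>0$.

\subsection{Simplicial complexes}

\begin{definition}\label{def:product}
The \emph{product} $K\times L$ has vertex set $V(K)\times V(L)$. Its simplices are the non-empty subsets of the sets $\sigma\times\tau$, where $\sigma\in K$ and $\tau\in L$.
\end{definition}

A map into $K\times L$ is the same thing as a pair of maps into $K$ and $L$.

\begin{example}\label{ex:graphs}
The simplicial maps between the clique complexes of two graphs are exactly the vertex maps that send adjacent vertices to adjacent or equal vertices. The clique complex of a strong product is the product of the clique complexes. Hence Corollary~\ref{cor:graphs} is a special case of Theorem~\ref{thm:product}.
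\end{example}

To treat posets and complexes together, we call either of them a \emph{space}. All spaces in one statement are of the same kind. The \emph{points} of a complex are its vertices.

For a complex $K$, let $\wh K$ be the poset of its simplices ordered by inclusion, where a vertex $x$ is identified with $\{x\}$. This poset is connected if and only if $K$ is. A map $u\colon K_1\times\dots\times K_n\to L$ gives a map of posets
\[
  \wh u\colon \wh K_1\times\dots\times\wh K_n\to\wh L,\qquad
  \wh u(\sigma_1,\dots,\sigma_n)=u(\sigma_1\times\dots\times\sigma_n).
\]
For posets, we put $\wh P=P$ and $\wh u=u$. On maps of one variable, the operation $u\mapsto\wh u$ respects composition.

We say that a self-map $u$ of a space \emph{has a fixed element} if $\wh u$ has a fixed point. This means a fixed point in the case of posets, and a simplex $\sigma$ with $u(\sigma)=\sigma$ in the case of complexes. A space is \emph{good} if all its self-maps have fixed elements.

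A good space is connected. Indeed, otherwise we can choose points $a,b$ in different components, map the component of $a$ to $b$, and map everything else to $a$.

\section{Fixed points in products}\label{sec:criterion}

\subsection{An invariant subset}

The first lemma turns a single fixed point into a subset that is invariant under a whole homotopy class of maps.

\begin{lemma}\label{lem:invariant}
Let $P$ be a poset and let $g\colon P\to P$ have a fixed point. Then there is a non-empty connected subset $F\subseteq P$ such that every map $g'\simeq g$ satisfies $g'(F)\subseteq F$ and restricts to an eventually null self-map of $F$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the homotopy class of $g$, and choose $n\ge1$ with $\gamma^{2n}=\gamma^n$. Let $\mathcal E$ be the set of all maps in the class $\gamma^n$. It is connected and closed under composition.

Choose $e\in\mathcal E$ whose image has the smallest size. After replacing $e$ by a power, we may assume that $e$ is a retraction. Put $C=e(P)$. We claim that
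\begin{equation}\label{eq:rigid}
  e\,u\,e=e\qquad\text{for all }u\in\mathcal E.
\end{equation}
The map $eue$ belongs to $\mathcal E$ and its image is contained in $C$. By the choice of $e$, its image is $C$. So $eu$ restricts to a surjective self-map of the finite poset $C$, that is, to an automorphism. By Lemma~\ref{lem:basic}(2), comparable members of $\mathcal E$ give the same automorphism. As $\mathcal E$ is connected, all its members give the same automorphism as $u=e$, namely the identity. This proves~\eqref{eq:rigid}.

The map $t=ege$ is homotopic to $g^{2n+1}$, so it has a fixed point $c$ by Lemma~\ref{lem:basic}(1). Note that $e(c)=c$. We define
\[
  F=\{u(c)\mid u\in\mathcal E\}.
\]
This set is connected because $\mathcal E$ is, and it is invariant under every member of $\mathcal E$.

Now let $g'\simeq g$ and $u\in\mathcal E$. Then $g'(u(c))=(g'ut^{n-1})(c)$. The class of $g'ut^{n-1}$ is
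\[
  \gamma^{1+n+(2n+1)(n-1)}=\gamma^{2n^2}=\gamma^n.
\]
Hence $g'(F)\subseteq F$.

Finally, $(g')^n$ is joined to $e$ by a sequence of members of $\mathcal E$ in which consecutive maps are comparable. All these maps preserve $F$, so $(g')^n$ and $e$ are homotopic as self-maps of $F$. By~\eqref{eq:rigid}, we have $e(u(c))=eue(c)=c$ for all $u\in\mathcal E$. So $e$ is constant on $F$.
\end{proof}

\subsection{A Lefschetz number}

Even when all partial maps of $(g,h)$ are constant, the map $(g,h)$ may have no fixed point.

\begin{example}
Let $\theta$ be a fixed-point-free automorphism of a connected poset $P$, for instance of a crown. The map $(x,y)\mapsto(y,\theta(x))$ on $P\times P$ has no fixed point. Its first coordinate does not depend on $x$, and its second coordinate does not depend on $y$.
\end{example}

The additional hypothesis $h\circ G^N=h$ in the next lemma excludes this behaviour.

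\begin{lemma}\label{lem:lefschetz}
Let $X$ and $Y$ be connected posets, with points $x_0\in X$ and $y_0\in Y$. Let $g\colon X\times Y\to X$ and $h\colon X\times Y\to Y$ be maps, and put $G(x,y)=(g(x,y),y)$. Suppose that
\begin{enumerate}
\item the maps $g_0=g(-,y_0)$ and $h_0=h(x_0,-)$ are eventually null, and
\item for some $N\ge1$, the map $G^N$ is a retraction and $h\circ G^N=h$.
\end{enumerate}
Then the self-map $\varphi=(g,h)$ of $X\times Y$ satisfies $\Lambda(\varphi)=1$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:kunneth}, we identify $H=H^*(X\times Y)$ with $H^*(X)\otimes H^*(Y)$. Put
\[
  H_j=H^*(X)\otimes H^{\ge j}(Y),\qquad B=1\otimes H^*(Y).
\]
Since $Y$ is connected, $H_1$ is the kernel of the restriction to $X\times\{y_0\}$. Therefore
\begin{equation}\label{eq:leading}
  g^*\alpha\equiv g_0^*\alpha\otimes1\pmod{H_1}\qquad\text{for all }\alpha\in H^*(X).
\end{equation}

We first show that $(G^N)^*H\subseteq B$. The map $G^*$ fixes $B$ pointwise. For $\beta\in H^j(Y)$, equation~\eqref{eq:leading} gives
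\[
  G^*(\alpha\otimes\beta)=g^*\alpha\cdot(1\otimes\beta)\equiv g_0^*\alpha\otimes\beta\pmod{H_{j+1}}.
\]
So $G^*$ preserves the filtration of $H/B$ induced by the $H_j$. The successive quotients of this filtration are $H^{>0}(X)\otimes H^j(Y)$, and $G^*$ acts on them as $g_0^*\otimes\id$, which is nilpotent by~(1). Hence $G^*$ is nilpotent on $H/B$. By~(2), the map $(G^N)^*$ equals its own square, so it vanishes on $H/B$.

It follows that $h^*\beta=(G^N)^*h^*\beta$ lies in $B$ for every $\beta\in H^*(Y)$. Restricting to $\{x_0\}\times Y$, we obtain $h^*\beta=1\otimes h_0^*\beta$. Together with~\eqref{eq:leading}, this gives, for $\beta\in H^j(Y)$,
\[
  \varphi^*(\alpha\otimes\beta)=g^*\alpha\cdot h^*\beta\equiv g_0^*\alpha\otimes h_0^*\beta\pmod{H_{j+1}}.
\]
Thus $\varphi^*$ is block triangular, with diagonal blocks $g_0^*\otimes h_0^*$ on the spaces $H^i(X)\otimes H^j(Y)$. By~(1), each block with $i+j>0$ is nilpotent and has trace $0$. The block with $i=j=0$ is the identity on $\QQ$. Hence $\Lambda(\varphi)=1$.
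\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
Let $X$ and $Y$ be connected spaces, with points $x_0\in X$ and $y_0\in Y$, and let $f=(g,h)$ be a self-map of $X\times Y$. There is an integer $N\ge1$ with the following property. If both maps
\[
  g_{y_0}\colon X\to X\qquad\text{and}\qquad k\colon Y\to Y,\quad k(y)=h\bigl(g_y^N(x_0),y\bigr),
\]
have fixed elements, then $f$ has a fixed element.
\end{theorem}

\begin{proof}
Suppose first that $X$ and $Y$ are posets. Put $G(x,y)=(g(x,y),y)$, and choose $N\ge1$ such that $G^N$ is a retraction. Let $h'=h\circ G^N$, so that
\[
  h'(x,y)=h\bigl(g_y^N(x),y\bigr),\qquad h'\circ G^N=h',\qquad h'(x_0,-)=k.
\]

Apply Lemma~\ref{lem:invariant} to $g_{y_0}$ to obtain $F\subseteq X$, and to $k$ to obtain $F'\subseteq Y$. Since $X$ and $Y$ are connected, we have $g_y\simeq g_{y_0}$ for all $y\in Y$, and $h'(x,-)\simeq k$ for all $x\in X$. Hence each $g_y$ restricts to an eventually null self-map of $F$, and each $h'(x,-)$ restricts to an eventually null self-map of $F'$.

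In particular, both $G$ and $(g,h')$ map $F\times F'$ to itself. Their restrictions satisfy the hypotheses of Lemma~\ref{lem:lefschetz}, with any base points in $F$ and $F'$. By that lemma and Fact~\ref{fact:lefschetz}, there is a pair $(x,y)$ with $g(x,y)=x$ and $h'(x,y)=y$. The first equation gives $g_y^N(x)=x$, and then the second reads $h(x,y)=y$. So $f(x,y)=(x,y)$.

Now suppose that $X$ and $Y$ are complexes. We apply the poset case to the self-map $(\wh g,\wh h)$ of $\wh X\times\wh Y$, with base points $\{x_0\}$ and $\{y_0\}$, and we take the integer $N$ that it provides. The map $\wh g(-,\{y_0\})=\wh{g_{y_0}}$ has a fixed point by assumption. The reduced map is
\[
  \kappa(\tau)=\wh h\bigl((\wh g(-,\tau))^N(\{x_0\}),\tau\bigr).
\]
For $y\in\tau$, induction on $j$ shows that $g_y^j(x_0)\in(\wh g(-,\tau))^j(\{x_0\})$. Hence $\wh k\le\kappa$, and $\kappa$ has a fixed point by Lemma~\ref{lem:basic}(1).

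We conclude that there are simplices $\sigma$ and $\tau$ with $g(\sigma\times\tau)=\sigma$ and $h(\sigma\times\tau)=\tau$. Then $f(\sigma\times\tau)\subseteq\sigma\times\tau$. The simplices $f^j(\sigma\times\tau)$ form a decreasing sequence, which ends at a simplex that $f$ maps onto itself.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}

Let $X$ and $Y$ be good spaces, and let $f$ be a self-map of $X\times Y$. Both spaces are connected, so Theorem~\ref{thm:criterion} applies. The maps $g_{y_0}$ and $k$ are self-maps of $X$ and of $Y$, respectively, and therefore have fixed elements. Hence $f$ has a fixed element. For complexes this is Theorem~\ref{thm:product}, and for posets it is Roddy's theorem. Corollary~\ref{cor:graphs} follows by Example~\ref{ex:graphs}.\qed

\section{Projectivity}\label{sec:projective}

\subsection{Critical spaces}

A \emph{retract} of a space is the subposet, or subcomplex, induced on the image of a retraction. A map $p\colon X^n\to X$ is \emph{idempotent} if $p(x,\dots,x)=x$ for all points $x$. The space $X$ is \emph{projective} if every idempotent map $X^n\to X$, for every $n\ge1$, is a projection.

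\begin{definition}
A space is \emph{critical} if it is not good but all its proper retracts are good.
\end{definition}

Let $u$ be a self-map of a space $X$, and let $u^m$ be a retraction. Then $u$ restricts to an automorphism of the retract $u^m(X)$, and this retract is proper unless $u$ is an automorphism of $X$. This has two consequences. First, the critical posets are exactly the minimal automorphic ones. Second,
\begin{equation}\label{eq:critical}
  \text{in a critical space, a self-map with no fixed element is an automorphism.}
\end{equation}

In the next two lemmas, $X$ is a connected critical space and $f$ is an automorphism of $X$ with no fixed element.

\begin{lemma}\label{lem:isolated}
Let $Y$ be a connected space and let $u\colon X\times Y\to X$ be a map. If $u_{y}$ is an automorphism for some point $y$, then $u_{y'}=u_y$ for all points $y'$.
\end{lemma}

\begin{proof}
Since $Y$ is connected, we may assume that $y$ and $y'$ are comparable (for posets) or lie in a common simplex (for complexes). Put $a=u_y$ and suppose that $u_{y'}\ne a$. We find a self-map $w$ of $X$ that is not an automorphism and satisfies $\wh w\simeq\wh a$.

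For posets, we take $w=u_{y'}$ and use Lemma~\ref{lem:basic}(2). For complexes, choose a vertex $x$ with $u_{y'}(x)\ne a(x)$. Let $w(x)=u_{y'}(x)$, and let $w$ agree with $a$ on all other vertices. For every simplex $\sigma$, both $w(\sigma)$ and $a(\sigma)$ are contained in the simplex $u(\sigma\times\{y,y'\})$. So $w$ is simplicial, and $\wh w$ and $\wh a$ both lie below $\wh u(-,\{y,y'\})$. Moreover, $w$ misses the vertex $a(x)$.

By~\eqref{eq:critical}, the map $fa^{-1}w$ has a fixed element. But $\wh{fa^{-1}w}\simeq\wh f$, which contradicts Lemma~\ref{lem:basic}(1).
\end{proof}

\subsection{Binary operations}

\begin{lemma}\label{lem:binary}
Every idempotent map $p\colon X\times X\to X$ is a projection.
\end{lemma}

\begin{proof}
Fix a point $x_0$. If $p(-,x_0)$ is an automorphism, then $p$ does not depend on its second variable by Lemma~\ref{lem:isolated}. Being idempotent, it is then the first projection. The same argument applies to $p(x_0,-)$. So we assume that neither of these two maps is an automorphism, and derive a contradiction.

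Put $g=f\circ p$ and $\Phi=(g,g)$. The image of $\Phi$ lies in the diagonal of $X\times X$, and $\Phi(x,x)=(f(x),f(x))$. Hence $\Phi$ has no fixed element.

The map $g_{x_0}=g(-,x_0)$ is not an automorphism, so it has a fixed element by~\eqref{eq:critical}. We apply Theorem~\ref{thm:criterion} to $\Phi$, with $x_0$ as the base point in both factors. It follows that the reduced map
\[
  k(y)=g\bigl(g_y^N(x_0),y\bigr)=g_y^{N+1}(x_0)
\]
has no fixed element. By~\eqref{eq:critical}, it is an automorphism. Lemma~\ref{lem:isolated}, applied to the map $(y,x)\mapsto g_y^{N+1}(x)$, now gives
\[
  g_y^{N+1}(x)=k(y)\qquad\text{for all points }x,y.
\]
In particular, a power of $g(-,x_0)$ is constant, and
\begin{equation}\label{eq:section}
  g(k(y),y)=g_y^{N+1}\bigl(g_y(x_0)\bigr)=k(y)\qquad\text{for all points }y.
\end{equation}
Our assumption on $p$ is symmetric in the two variables. So the same reasoning, applied to $(x,y)\mapsto p(y,x)$, shows that a power of $g(x_0,-)$ is constant too.

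We finish by looking at cohomology. The poset $\wh X$ is connected, and $\Lambda(\wh f)=0$ by Fact~\ref{fact:lefschetz}. Hence there is a least $j\ge1$ with $H^j(\wh X)\ne0$. Let $A$ and $B$ be the endomorphisms of $H^j(\wh X)$ induced by $\wh g(-,x_0)$ and $\wh g(x_0,-)$. By the previous paragraph, both are nilpotent.

By Fact~\ref{fact:kunneth} and the choice of $j$, every class in $H^j(\wh X\times\wh X)$ has the form $\alpha'\otimes1+1\otimes\alpha''$. Restricting to $\wh X\times\{x_0\}$ and to $\{x_0\}\times\wh X$, we see that
\begin{equation}\label{eq:sum}
  \wh g^{\,*}\alpha=A\alpha\otimes1+1\otimes B\alpha\qquad\text{for all }\alpha\in H^j(\wh X).
\end{equation}
Equation~\eqref{eq:section} implies $\wh k\le\wh g\circ(\wh k,\id)$, so these two maps agree in cohomology by Fact~\ref{fact:homotopy}. Pulling~\eqref{eq:sum} back along $(\wh k,\id)$ therefore gives $\wh k^*=\wh k^*A+B$, that is,
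\[
  B=\wh k^*\,(\id-A).
\]
Here $\wh k^*$ is invertible because $k$ is an automorphism, and $\id-A$ is invertible because $A$ is nilpotent. So $B$ is both invertible and nilpotent on a non-zero vector space, a contradiction.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:projective} and Corollary~\ref{cor:infinite}}

It is known that, for posets, higher arities reduce to the binary case (see~\cite{Cor90,PRS96}). We include a short argument that also covers complexes.

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Let $X$ be a connected critical space and let $p\colon X^n\to X$ be idempotent. We use induction on $n$. The case $n=1$ is trivial, and the case $n=2$ is Lemma~\ref{lem:binary}.

Let $n\ge3$. It is enough to fix all variables of $p$ but one in such a way that the resulting map is the identity. Indeed, $X^{n-1}$ is connected, so Lemma~\ref{lem:isolated} then shows that $p$ is the projection onto the remaining variable.

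By induction, the map $(x,z_3,\dots,z_n)\mapsto p(x,x,z_3,\dots,z_n)$ is a projection. If it is the projection onto some $z_i$, we fix all other variables and are done. Otherwise $p(x,x,z_3,\dots,z_n)=x$ identically. Fix any points $z_3,\dots,z_n$. Then $(x_1,x_2)\mapsto p(x_1,x_2,z_3,\dots,z_n)$ is idempotent, so it is a projection by Lemma~\ref{lem:binary}. Fixing the variable on which it does not depend gives the identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
The spaces $X$ and $Y$ are good, so they are connected, and so is $X\times Y$. Suppose that a self-map $u$ of $X\times Y$ has finite image and no fixed element. Some power of $u$ is a retraction. Its image is a finite retract that is invariant under $u$, and hence is not good.

Let $Z$ be a smallest retract of $X\times Y$ that is not good. It is finite, connected and critical. Let $(a,b)\colon Z\to X\times Y$ be the inclusion, and let $r\colon X\times Y\to Z$ be a retraction onto $Z$. The map $(z,z')\mapsto r(a(z),b(z'))$ is idempotent. By Theorem~\ref{thm:projective}, it is a projection, say the first one.

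Fix a point $z_0\in Z$ and put $\rho=r(-,b(z_0))\colon X\to Z$. Then $\rho\circ a=\id_Z$. Let $f$ be a self-map of $Z$ with no fixed element. Since $X$ is good, the map $af\rho$ has a fixed element $\xi$. Applying $\rho$ to the equation $af\rho(\xi)=\xi$ gives $f(\rho(\xi))=\rho(\xi)$, a contradiction.
\end{proof}

\section{Conclusion}

We showed that the existence of a fixed point of a self-map of a product follows from the existence of fixed points of two explicit self-maps of the factors. This gave the product theorem for the fixed simplex and fixed clique properties, and a proof of Corominas's conjecture.

Our results do not settle the product problem for arbitrary self-maps of infinite posets. Finiteness is used to obtain retractions by iteration, to choose a map with smallest image in Lemma~\ref{lem:invariant}, and to apply the Lefschetz theorem. Corollary~\ref{cor:infinite} shows that a counterexample would need a map with infinite image. It would be interesting to know whether Theorem~\ref{thm:criterion} has a counterpart for chain-complete posets, where transfinite iteration could replace the passage to a power.

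\end{document}
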